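# A short proof of the Hai–dos Santos theorem on finite torsors over a discrete valuation ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hai and dos Santos attached a Tannakian category of coherent sheaves to a pointed proper flat scheme over a Henselian Japanese discrete valuation ring. They proved that its group scheme classifies finite torsors and is strictly pro-finite when the generic fibre is normal. We give a short proof. The category is built from a single cover, the absolute integral closure. Finiteness follows because the group is generated by a cocycle defined on a proper scheme. The argument also removes the projectivity, normality and perfectness hypotheses from their results on quasi-finite torsors.

## 1. The theorem

Let $A$ be a Henselian Japanese discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$. Let $X$ be an irreducible, proper, flat $A$-scheme with geometrically reduced fibres, so that $X$ is integral. Fix $x\in X(A)$ and put $\omega=x^*$.

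Group schemes over $A$ are affine and flat, and $\operatorname{Rep}(G)$ is the category of representations of $G$ on finite $A$-modules. Torsors are right fpqc torsors. A torsor on $X$ is *pointed* if it is given an $A$-point above $x$.

A sheaf on an $A$-scheme $Y$ is *constant* if it is isomorphic to $\mathcal O_Y\otimes_AM$ for a finite $A$-module $M$. Call $\varphi:Y\to X$ *admissible* if it is surjective, $Y$ is $A$-flat, and the ring $B=H^0(Y,\mathcal O_Y)$ satisfies:

* **(a)** $H^0(Y,\mathcal O_Y\otimes_AM)=B\otimes_AM$ for every finite $A$-module $M$;
* **(b)** $Y\to\operatorname{Spec}B$ has a section $y$ above $x$.

Let $\mathfrak T_\varphi\subset\operatorname{Coh}(X)$ be the full subcategory of sheaves whose pull-back to $Y$ is constant. Let $\mathfrak T_\varphi^{\rm tan}\subset\mathfrak T_\varphi$ consist of the objects that are quotients of a vector bundle in $\mathfrak T_\varphi$. The category of Hai and dos Santos is
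$$\mathfrak T_X=\bigcup_{\varphi\text{ proper and admissible}}\mathfrak T_\varphi^{\rm tan}.$$

**Theorem.**

1. *$\mathfrak T_X$ is an abelian tensor subcategory of $\operatorname{Coh}(X)$, and $\omega$ identifies it with $\operatorname{Rep}(\Pi)$ for a group scheme $\Pi$ over $A$.*
2. *Suppose $X_K$ is normal. Then $\Pi$ is strictly pro-finite: it is a cofiltered limit of finite flat group schemes with faithfully flat transition maps. The $A$-module $A[\Pi]$ is Mittag-Leffler. For each vector bundle $\mathcal E\in\mathfrak T_X$, the group $\operatorname{Gal}'(\mathcal E)$ of the category of subquotients of sums of tensor products of $\mathcal E$ and $\mathcal E^\vee$ is finite.*
3. *For every finite or quasi-finite group scheme $G$, homomorphisms $\Pi\to G$ correspond bijectively to isomorphism classes of pointed $G$-torsors on $X$. These pointed torsors have no nontrivial automorphisms.*
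4. *If $G$ is quasi-finite, every pointed $G$-torsor $Q$ has a pointed reduction to a finite flat closed subgroup of $G$. If $H^0(Q,\mathcal O_Q)=A$, then $G$ is finite.*
5. *A vector bundle on $X$ lies in $\mathfrak T_X$ if and only if its restrictions to $X_K$ and $X_k$ are each trivialized by a proper surjective morphism.*

### Previous work

Over a field, the theory is due to Nori [No], and the approach through proper covers is due to Biswas and dos Santos [BdS]. Other constructions over a discrete valuation ring appear in [MS, AEG].

The theorem above is due to Hai and dos Santos [HdS], whose proof is the only one I know. In the arXiv numbering, (1) is their Corollary 8.4, and (2) is Theorem 8.10 with Corollary 8.11. Parts (3), (4) and (5) correspond to Theorems 12.3, 12.1 and 11.2, which also assume that $X$ is projective and normal and that $k$ is perfect.

Their proof uses:

* the reduced fibre theorem [BLR], to dominate two admissible covers by a third;
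* the theorem of Antei–Mehta and Tonini–Zhang [AM, TZ], for finiteness over $K$;
* their theory of prudent group schemes [HdS2], Grothendieck's existence theorem and a structure theorem of Kaplansky, for finiteness over complete $A$, followed by a descent from the completion;
* Artin approximation and the lifting method of Deninger–Werner [DW], for (5) and hence (4).

### What is new

We use none of these inputs and no result of [HdS]. Three direct arguments replace them.

* The absolute integral closure of $X$ is admissible, by a short valuation argument (§3). One cover therefore suffices.
* A torsor trivialized on a finite cover $Y$ has a cocycle $Y\times_XY\to G$. Its image is finite over $A$ by properness, and we show that finitely many products of this image fill $G$ (§5). This gives finiteness over $K$ and over $A$ together.
* The finite part of a quasi-finite torsor is already the required reduction (§6).

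We also obtain (3)–(5) without the three extra hypotheses.

Some ideas are borrowed. Section 4 follows the outline of [HdS, §§3–4]. Galois theory and Frobenius are used over a field in [BdS, AM], and the invariant-function criterion in §5 is Nori's. Passing to the absolute integral closure is a familiar device (see [Bh]), and dividing by a root of $\pi$ is the elementary idea behind the reduced fibre theorem. The finite part of a quasi-finite group is classical; Mehidi [Me] deduces a reduction to it from the theorem of [HdS].

## 2. Standard facts

Besides basic scheme theory, including Zariski's main theorem and Stein factorization, we use the following general facts.

**(F1)** Let $Y$ be proper over $A$. A closed subset of $Y$ missing $Y_k$ is empty. Since $A$ is Henselian, open-and-closed subsets of $Y$ correspond bijectively to those of $Y_k$ [EGA, 18.5.19].

**(F2)** Since $A$ is Japanese, the normalization of an integral $A$-scheme of finite type in a finite extension of its function field is finite [EGA, 7.7.2].

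**(F3)** Let $R$ be a normal domain with fraction field $F$. Let $\mathfrak q$ be a prime of its integral closure in $\bar F$, lying over $\mathfrak p$. The stabilizer of $\mathfrak q$ in $\operatorname{Aut}(\bar F/F)$ surjects onto $\operatorname{Aut}(\kappa(\mathfrak q)/\kappa(\mathfrak p))$ [Bo, V, §2, no. 3].

**(F4)** Over a field, a commutative Hopf algebra is the filtered union of its finitely generated Hopf subalgebras, and it is faithfully flat over every Hopf subalgebra [Wa, 3.3, 14.1]. If $H$ is a finite subgroup scheme of an affine $K$-group scheme $G$ of finite type, then $K[G]$ is locally free of rank $\dim K[H]$ over $K[G]^H$ [DG, III, §2].

**(F5) Tannakian duality** ([Sa, II.4.1.1], [DH, 1.2.6, 4.1.2]). Let $\mathcal C$ be an $A$-linear abelian tensor category in which every object is a quotient of a dualizable one. An exact faithful $A$-linear tensor functor $\omega$ to finite $A$-modules identifies $\mathcal C$ with $\operatorname{Rep}(G)$, where $G=\underline{\operatorname{Aut}}^\otimes(\omega)$ is affine and flat. Every group scheme is recovered in this way from its representations. A homomorphism is faithfully flat if its restriction functor is fully faithful with image closed under subobjects.

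**(F6) Torsors.** A $G$-torsor $Q$ on a faithfully flat $A$-scheme $S$ defines an exact associated-sheaf functor $\theta_Q$ on $G$-modules. It sends the regular representation to the direct image of $\mathcal O_Q$. This construction identifies $G$-torsors with exact faithful $A$-linear tensor functors from free representations to vector bundles on $S$, naturally in $S$ and $G$. See [Br, Theorem 1.2] for $G$ of finite type. The general case follows by writing $A[G]$ as a union of finitely generated Hopf subalgebras.

## 3. The absolute integral closure is admissible

Let $F$ be the function field of $X$, with algebraic closure $\bar F\supset\bar K$. Let $A^+$ be the integral closure of $A$ in $\bar K$, and let
$$f:X^+\longrightarrow X$$
be the normalization of $X$ in $\bar F$. Then $X^+$ is an $A^+$-scheme. It is the limit of the normalizations $X^L$ of $X$ in the finite subextensions $L/F$, and these are finite over $X$ by (F2).

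Choose a point of $X^+$ above $x_K$. Its residue field contains $\bar K$ and is algebraic over $K$, so it equals $\bar K$. Its closure is integral over $\operatorname{Spec}A$, and is therefore a section $x^+:\operatorname{Spec}A^+\to X^+$ above $x$.

**Lemma 1.** *Let $\mathcal E$ be a vector bundle on $X$ such that $\mathcal E_k$ is trivialized by a proper surjective morphism. For $n\geq1$, a section $s$ of $f^*\mathcal E/\pi^n$ that vanishes along $x^+$ is zero.*

Only the case $\mathcal E=\mathcal O_X$ is needed for parts (1)–(4).

*Proof.* Take a finite affine cover $(U_i)$ of $X$ and a basis of $\mathcal E$ on each $U_i$. Lift $s$ to sections $s_i$ of $f^*\mathcal E$ over $U_i$. Their coordinates lie in a finite extension $L/F$. On $Y=X^L$, the $s_i$ and the $(s_i-s_j)/\pi^n$ are regular, because their coordinates are integral.

Each generic point $\eta$ of $Y_k$ defines a valuation $v_\eta$ of $L$, which we normalize by $v_\eta(\pi)=1$. Let $\lambda$ be the least value of $v_\eta$ on a coordinate of $s_i$, over all $i$ and all $\eta$ above $U_i$. If $\lambda\geq n$, normality of $Y$ shows that each $s_i$ is divisible by $\pi^n$, so $s=0$.

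Suppose $\lambda<n$. Enlarging $L$ replaces the $v_\eta$ by their extensions and does not change $\lambda\in\mathbb Q_{\geq0}$. We may therefore assume that $L$ contains a root $a=\pi^\lambda\in A^+$.

By normality the sections $s_i/a$ are regular. They agree modulo $\pi^n/a$, which vanishes on $W=(Y_k)_{\rm red}$. Hence they glue to a section $s'$ of $\mathcal E|_W$. It is nonzero at some $\eta$, by the choice of $\lambda$. It vanishes at the image of the closed point of $x^+$, because $s_i(x^+)/a$ is divisible by $\pi^n/a$.

On a proper surjective cover of $W$, the section $s'$ becomes a tuple of global functions. That cover is proper over $k$, so the zero set of the tuple is a union of connected components. Hence the zero set of $s'$ and its complement are both closed in $W$. But $W$ is connected by (F1), a contradiction. ∎

**Corollary 2.** *The morphism $f$ is admissible, and $H^0(X^+,\mathcal O)=A^+$.*

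*Proof.* Clearly $f$ is surjective and $X^+$ is $A$-flat. Each $H^0(X^L,\mathcal O)$ is finite over $A$, so $H^0(X^+,\mathcal O)=A^+$, and $x^+$ gives (b). For (a), it remains to treat $M=A/\pi^n$. The composite
$$A^+/\pi^n\longrightarrow H^0(X^+,\mathcal O/\pi^n)\xrightarrow{(x^+)^*}A^+/\pi^n$$
is the identity, and the second map is injective by Lemma 1. ∎

**Lemma 3.** *Let $S$ be $X$ or $X_K$, and put $S^+=f^{-1}(S)$. The map $S^+\to S$ factors through every finite surjection onto $S$. A vector bundle on $S$ is trivial on $S^+$ if and only if it is trivialized by a proper surjective morphism.*

*Proof.* A finite surjection has an $\bar F$-point above the generic point, and this point extends to $S^+$ by integrality.

Suppose a bundle is trivial on a proper surjective $Y\to S$, with Stein factorization $Y\to Y'\to S$. By the projection formula it is trivial on $Y'$, hence on $S^+$. Conversely, a trivialization on $S^+$ is defined over some finite $L/F$. ∎

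## 4. The Tannakian category

Let $\varphi:Y\to X$ be any admissible morphism, with $B$ and $y$ as in §1.

**Lemma 4.** *Let $\mathcal M\in\mathfrak T_\varphi$. Each stalk $\mathcal M_z$ is a direct sum of modules $\mathcal O_{X,z}$ and $\mathcal O_{X,z}/\pi^n$. Consequently:*

* *(i) $\mathcal M$ is a vector bundle if it has no $\pi$-torsion;*
* *(ii) a short exact sequence with quotient $\mathcal M$ stays exact on every $A$-flat $X$-scheme.*

*Proof.* Let $I$ be a Fitting ideal of $\mathcal M$. Then $I\mathcal O_Y$ is $0$ or $\pi^n\mathcal O_Y$. We claim that $I$ is correspondingly $0$ or $\pi^n\mathcal O_X$.

The case of the zero ideal and the case $n=0$ hold because $\varphi$ is surjective and $X$ is reduced. If $n>0$, then $I$ vanishes at every point of the reduced scheme $X_k$, so $I=\pi I'$. Flatness of $Y$ gives $I'\mathcal O_Y=\pi^{n-1}\mathcal O_Y$, and the claim follows by induction.

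Let $u$ be a presentation matrix of $\mathcal M_z$. By the claim, each ideal $I_j(u)$ of $j\times j$ minors is zero or generated by a power of $\pi$. If $I_1(u)=(\pi^n)$, then $u/\pi^n$ has a unit entry, so row and column operations turn $u$ into $\pi^n\operatorname{diag}(1,u')$. Since $I_{j+1}(u)=\pi^{n(j+1)}I_j(u')$, the matrix $u'$ has the same property. By induction, $u$ is equivalent to a diagonal matrix whose nonzero entries are powers of $\pi$.

This gives the first assertion and (i). For (ii), note that $\operatorname{Tor}_1^{\mathcal O_{X,z}}(\mathcal O_{X,z}/\pi^n,R)$ is the $\pi^n$-torsion of $R$. ∎

**Proposition 5.** *On $\mathfrak T_\varphi$ there is an isomorphism of tensor functors*
$$\tau:\mathcal O_Y\otimes_A\omega(-)\xrightarrow{\ \sim\ }\varphi^*.$$
*Both $\mathfrak T_\varphi$ and $\mathfrak T_\varphi^{\rm tan}$ are abelian tensor subcategories of $\operatorname{Coh}(X)$, closed under duals of vector bundles, and $\omega$ is exact and faithful on them. Every object of $\mathfrak T_\varphi^{\rm tan}$ is the cokernel of a map of vector bundles in $\mathfrak T_\varphi$.*

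*Proof.* For finite $A$-modules $M$ and $N$, flatness and (a) give
$$\operatorname{Hom}_Y(\mathcal O_Y\otimes M,\mathcal O_Y\otimes N)=B\otimes\operatorname{Hom}_A(M,N)=\operatorname{Hom}_B(B\otimes M,B\otimes N).$$
So $y^*$ is fully faithful on constant sheaves. The constant sheaves $\mathcal O_Y\otimes\omega(\mathcal M)$ and $\varphi^*\mathcal M$ have the same restriction along $y$. The identity of this restriction lifts uniquely to an isomorphism $\tau_{\mathcal M}$. By uniqueness, $\tau$ is natural and respects tensor products.

Let $u:\mathcal M\to\mathcal N$ be a morphism in $\mathfrak T_\varphi$. Then $\varphi^*u$ is identified with $1\otimes\omega(u)$, so its kernel, image and cokernel are constant. By right exactness, $\operatorname{coker}u\in\mathfrak T_\varphi$. Lemma 4(ii) now gives $\varphi^*\operatorname{im}u=\operatorname{im}\varphi^*u$, so $\operatorname{im}u\in\mathfrak T_\varphi$. Applied again, it gives $\varphi^*\ker u=\ker\varphi^*u$, so $\ker u\in\mathfrak T_\varphi$.

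Lemma 4(ii), applied to $x$, shows that $\omega$ is exact. If $\omega(\mathcal M)=0$, then $\varphi^*\mathcal M=0$, so $\mathcal M=0$ by surjectivity and Nakayama's lemma. Hence $\omega$ is faithful. Closure under sums, tensor products and duals of bundles is clear.

Finally, let $\mathcal E\to\mathcal M$ be a surjection in $\mathfrak T_\varphi$ with $\mathcal E$ a bundle. The preimage of any subobject of $\mathcal M$ lies in $\mathfrak T_\varphi$ and is a bundle by Lemma 4(i). Thus $\mathfrak T_\varphi^{\rm tan}$ is closed under subobjects and quotients in $\mathfrak T_\varphi$. Taking the zero subobject gives the last assertion. ∎

Put
$$\mathcal T=\mathfrak T_f^{\rm tan}.$$
We first prove the Theorem with $\mathcal T$ in place of $\mathfrak T_X$, and check in §7 that the two are equal.

**Proof of (1).** Corollary 2, Proposition 5 and (F5) give $\omega:\mathcal T\simeq\operatorname{Rep}(\Pi)$. ∎

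By (F6), the inverse equivalence is $\theta_{\widetilde X}$ for a pointed $\Pi$-torsor $\widetilde X\to X$, and $\tau$ trivializes $f^*\widetilde X$.

Suppose $A[G]\subset A[\Pi]$ is a Hopf subalgebra with torsion-free quotient, and put $Q=\widetilde X\times^\Pi G$. Full faithfulness identifies the global sections of $\theta_{\widetilde X}(N)$ with $N^\Pi$, and this extends to filtered unions of representations. So for every finite $A$-module $M$,
$$H^0(Q,\mathcal O_Q\otimes M)=(A[G]\otimes M)^\Pi=M.\tag{$*$}$$
The last equality holds because $A[G]\otimes M\subset A[\Pi]\otimes M$ and $(A[\Pi]\otimes M)^\Pi=M$.

## 5. Finiteness

**Proposition 6.** *Suppose $X_K$ is normal. Let $G$ be a group scheme with $G_K$ of finite type. Let $(Q,q)$ be a pointed $G$-torsor such that $f^*Q$ is trivial and $H^0(Q,\mathcal O_Q)=A$. Then $G$ is finite over $A$.*

*Proof.* **Step 1: the cocycle has finite image.** Choose an $X$-morphism $t:X^+\to Q$. After translating by an element of $G(A^+)$, we may assume $t(x^+)=q$.

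Since $Q_F$ is of finite type, the generic value of $t$ is defined over a finite extension $L/F$. Over an affine open $U\subset X$, functions on $Q$ therefore pull back to elements of $L$ integral over $\mathcal O(U)$. As $Q$ is affine over $X$, the map $t$ factors through $Y=X^L$. Define
$$c:Y\times_XY\to G\qquad\text{by}\qquad t(y_2)=t(y_1)\,c(y_1,y_2).$$
Let $Z\subset G$ be the closed subscheme whose ring is the image of
$$A[G]\xrightarrow{c^*}H^0(Y\times_XY,\mathcal O)\longrightarrow L\otimes_FL.$$
The middle module is finite over $A$ by properness, and the last is torsion-free. So $Z$ is finite and flat over $A$. Restricting to the diagonal shows that $Z$ contains the identity. Exchanging the factors shows that $Z$ is stable under inversion.

**Step 2: $Z(\bar K)$ is a finite group.** For $\sigma\in\operatorname{Aut}(\bar F/F)$, write $\sigma(t)=t\,c_\sigma$. Since $G$ is affine, Corollary 2 gives $c_\sigma\in G(X^+)=G(A^+)\subset G(\bar K)$. We have
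$$c_{\sigma\rho}=c_\sigma\,\sigma(c_\rho).$$
The set $\Gamma$ of all $c_\sigma$ is finite, because $c_\sigma$ depends only on $\sigma|_L$.

Let $D$ be the stabilizer of the point $x_K^+$. By (F3) and normality, $D$ surjects onto $\operatorname{Aut}(\bar K/K)$. For $\delta\in D$, evaluating $\delta(t)=t\,c_\delta$ at $x_K^+$ gives $q=q\,c_\delta$, since $q$ is defined over $A$. So $c_\delta=1$.

It follows that $\delta(c_\rho)=c_{\delta\rho}$, so $\Gamma$ is stable under $\operatorname{Aut}(\bar K/K)$. Given $\sigma$, choose $\delta\in D$ such that $\sigma\delta$ fixes $\bar K$ pointwise. Then $c_{\sigma\delta}=c_\sigma$ and $c_{\sigma\delta\rho}=c_\sigma c_\rho$. So $\Gamma$ is a finite subgroup of $G(\bar K)$.

Every prime of $L\otimes_FL$ is the kernel of a map $a\otimes b\mapsto a\,\sigma(b)$, and this map sends $c$ to $c_\sigma$. The dominant map $\operatorname{Spec}(L\otimes_FL)\to Z_K$ is surjective. Thus $Z(\bar K)$ consists of the conjugates of the $c_\sigma$, and equals $\Gamma$.

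**Step 3: $Z$ generates a finite flat subgroup $H$.** First, $Z_{\bar K}$ lies in a finite subgroup scheme $N$ of $G_{\bar K}$.

* If $\operatorname{char}K=0$, then $L\otimes_FL$ is reduced, so $Z_K$ is étale. Take $N=\Gamma$.
* If $\operatorname{char}K=p$, let $N$ be the preimage of $\Gamma^{(p^m)}$ under the Frobenius homomorphism $G_{\bar K}\to G_{\bar K}^{(p^m)}$. Its ideal is generated by the $p^m$-th powers of the functions vanishing on $\Gamma$. Thus $N$ is finite, and it contains $Z_{\bar K}$ for large $m$.

Let $Z_n$ be the scheme-theoretic image of the multiplication map $Z^n\to G$. It is finite and flat, because $\mathcal O(Z_n)\subset\mathcal O(Z)^{\otimes n}$. The $Z_n$ increase with $n$, and their ranks are bounded because $(Z_n)_{\bar K}\subset N$. A surjection between free modules of equal finite rank is bijective, so $H=Z_n$ is independent of $n$ for large $n$.

Inversion preserves $Z_n$. Multiplication maps $Z_n\times Z_n$ into $Z_{2n}$, since $\mathcal O(Z_n)^{\otimes2}\subset\mathcal O(Z)^{\otimes2n}$. Hence $H$ is a finite flat closed subgroup of $G$.

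**Step 4: $H=G$.** Let $h\in K[G]$ be invariant under left translation by $H_K$. The rule
$$\tilde h\bigl(y,t(y)g\bigr)=h(g)$$
defines a function on $(Y\times_XQ)_K$. Its two pull-backs over $L\otimes_FL$ agree, because $t(y_2)g=t(y_1)cg$ and $c\in H(L\otimes_FL)$.

Let $\operatorname{Spec}R\subset X_K$ be a nonempty affine open, with preimages $\operatorname{Spec}R'\subset Y$ and $\operatorname{Spec}C\subset Q$. Normality gives $R'\cap F=R$, so
$$R\longrightarrow R'\rightrightarrows L\otimes_FL$$
is an equalizer. It remains one after tensoring with the flat $R$-algebra $C$. Thus $\tilde h$ descends to an element of $H^0(Q_K,\mathcal O)=K$, and $h$ is constant.

We have shown that $K[G]^{H_K}=K$. By (F4), $\dim K[G]=\dim K[H]$. The surjection $A[G]\to A[H]$ therefore has torsion kernel, and this kernel is zero because $G$ is flat. ∎

**Proof of (2).** For each finitely generated Hopf subalgebra $\Lambda\subset K[\Pi]$, put $\Lambda^\circ=\Lambda\cap A[\Pi]$. The quotient $A[\Pi]/\Lambda^\circ$ is torsion-free, hence so is $A[\Pi]^{\otimes2}/(\Lambda^\circ)^{\otimes2}$. It follows that $\Lambda^\circ$ is a Hopf subalgebra.

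Put $G_\Lambda=\operatorname{Spec}\Lambda^\circ$. By $(*)$, the torsor $\widetilde X\times^\Pi G_\Lambda$ satisfies the hypotheses of Proposition 6. So $G_\Lambda$ is finite, and $\Pi=\varprojlim G_\Lambda$ by (F4).

An inclusion $\Lambda_1^\circ\subset\Lambda_2^\circ$ has finite torsion-free cokernel, so it splits as a map of $A$-modules. It is thus injective on both fibres. By (F4) and the fibrewise flatness criterion, it is faithfully flat. The splittings also show that the system $\operatorname{Hom}_A(\Lambda^\circ,M)$ has surjective transition maps for every module $M$. Hence $A[\Pi]$ is Mittag-Leffler.

Finally, $\Pi\to\operatorname{Gal}'(\mathcal E)$ is faithfully flat by (F5), so $(*)$ applies to it. The generic fibre of $\operatorname{Gal}'(\mathcal E)$ is of finite type, since $\omega(\mathcal E)_K$ is a faithful representation of it. By Proposition 6, $\operatorname{Gal}'(\mathcal E)$ is finite. ∎

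## 6. Torsors and the fibre criterion

**Proof of (4).** The map $Q\to X$ is affine and quasi-finite. By Zariski's main theorem, $Q$ is open in a finite $X$-scheme $\bar Q$. Since $G_k$ is finite, $Q_k$ is finite over $X_k$, so it is open and closed in $\bar Q_k$.

By (F1), $Q_k$ is the special fibre of an open-and-closed subscheme $Q^{\rm fin}\subset\bar Q$. The closed set $Q^{\rm fin}\setminus Q$ misses the special fibre and is therefore empty. Thus $Q^{\rm fin}$ is open and closed in $Q$, and finite and flat over $X$. Its image is open and contains $X_k$, so it is all of $X$.

Every $A$-morphism from a proper $A$-scheme to $Q$ factors through $Q^{\rm fin}$. Indeed, the preimage of $Q\setminus Q^{\rm fin}$ is closed and misses the special fibre. The same construction over $\operatorname{Spec}A$ gives $G^{\rm fin}\subset G$ with the same property.

Applying this property to the unit, inversion and multiplication shows that $G^{\rm fin}$ is a subgroup. Applying it to the base point, the action $Q^{\rm fin}\times G^{\rm fin}\to Q$ and the division map $Q^{\rm fin}\times_XQ^{\rm fin}\to G$ shows that $Q^{\rm fin}$ is a pointed $G^{\rm fin}$-torsor. This is the required reduction.

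If $H^0(Q,\mathcal O_Q)=A$, then $Q$ is connected. So $Q=Q^{\rm fin}$, and $G\simeq x^*Q$ is finite. ∎

**Proof of (3).** Let $Q$ be a pointed $G$-torsor. By Lemma 3, $f$ factors through $Q^{\rm fin}$, so $f^*Q$ is trivial. Every representation is a quotient of a free one, so $\theta_Q$ takes values in $\mathcal T\simeq\operatorname{Rep}(\Pi)$.

By (F6), pointed $G$-torsors are therefore the same as $A$-linear tensor functors $\operatorname{Rep}(G)\to\operatorname{Rep}(\Pi)$ with a tensor isomorphism between the forgetful functors. By (F5), the groupoid of these data is equivalent to the discrete set $\operatorname{Hom}(\Pi,G)$. The homomorphism $\rho$ corresponds to $\widetilde X\times^{\Pi,\rho}G$. ∎

**Proof of (5).** Necessity follows from Lemma 3. Conversely, suppose that both restrictions of $\mathcal E$ are trivialized by proper surjections. By Lemma 3, $f^*\mathcal E$ has a basis $s_1,\dots,s_r$ over $f^{-1}(X_K)$. After changing it by an element of $\mathrm{GL}_r(\bar K)$, we may assume that its value at $x_K^+$ is an $A$-basis of $\omega(\mathcal E)$.

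For some $n\geq1$, each $\pi^ns_i$ extends to $X^+$. Its class modulo $\pi^n$ vanishes along $x^+$, so this class is zero by Lemma 1. Hence $s_i$ itself extends. The same argument for $\mathcal E^\vee$ extends the dual basis. Thus $f^*\mathcal E$ is trivial. ∎

Essentially finite bundles are trivialized by finite torsors. So (5) applies in particular to the bundles with essentially finite fibres studied by Mehta and Subramanian [MS].

## 7. The two categories agree

It remains to show that $\mathcal T=\mathfrak T_X$. The finite torsors constructed in §5 will supply the proper admissible covers. The next lemma is needed only when $X_K$ is not normal.

**Lemma 7.** *There are a finite extension of discrete valuation rings $A\subset A'$ and a pointed $A'$-scheme $(X',x')$, satisfying the hypotheses of §1 and having normal generic fibre, with a finite surjection $X'\to X$ under which $x'$ lies above $x$.*

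*Proof.* Choose a finite extension $K'/K$ over which the normalization of $X_{\bar K}$, and one of its points above $x$, are defined. The integral closure $A'$ of $A$ in $K'$ is a Henselian Japanese discrete valuation ring, finite over $A$.

Let $X'$ be the connected component of the normalization of $X_{A'}$ containing the chosen point. By properness, this point extends to $x'\in X'(A')$. The scheme $X'$ is integral, flat over $A'$, and finite and surjective over $X$. Its generic fibre is geometrically normal.

The special fibres of $X'$ and $X_{A'}$ both have pure dimension $\dim X_K$. So generic points of the first map to generic points of the second. At the latter points $X_{A'}$ is smooth over $A'$, so normalization changes nothing there. Hence the special fibre of $X'$ is generically smooth. It has no embedded points, being a Cartier divisor in a normal scheme. It is therefore geometrically reduced. ∎

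**Proposition 8.** $\mathcal T=\mathfrak T_X$.

*Proof.* Let $\varphi$ be proper and admissible. By Proposition 5, each object of $\mathfrak T_\varphi^{\rm tan}$ is the cokernel of a map of bundles trivialized by $\varphi$. These bundles lie in $\mathcal T$ by Lemma 3, and so does the cokernel. Hence $\mathfrak T_X\subset\mathcal T$.

Conversely, write $\mathcal M\in\mathcal T$ as the cokernel of a map $\mathcal E_1\to\mathcal E_0$ of bundles in $\mathcal T$. Take $X'/A'$ as in Lemma 7, or take $X'=X$ if $X_K$ is normal. By Lemma 3, the pull-backs of $\mathcal E_0$ and $\mathcal E_1$ lie in the category $\mathcal T$ of $X'$.

By the proof of (2) for $X'$, both come from representations of a single finite group $G_\Lambda$. They are therefore trivial on the corresponding pointed torsor $Q\to X'$. Formula $(*)$ over $A'$ gives
$$H^0(Q,\mathcal O_Q\otimes_AM)=A'\otimes_AM$$
for every finite $A$-module $M$. So $\varphi:Q\to X$ is finite and admissible. By Proposition 5, $\mathcal M\in\mathfrak T_\varphi^{\rm tan}\subset\mathfrak T_X$. ∎

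This completes the proof of the Theorem.

## References

* [AEG] M. Antei, M. Emsalem, C. Gasbarri, *Sur l'existence du schéma en groupes fondamental*, Épijournal Géom. Algébrique 4 (2020).
* [AM] M. Antei, V. B. Mehta, *Vector bundles over normal varieties trivialized by finite morphisms*, Arch. Math. 97 (2011), 523–527.
* [BdS] I. Biswas, J. P. dos Santos, *Vector bundles trivialized by proper morphisms and the fundamental group scheme*, J. Inst. Math. Jussieu 10 (2011), 225–234; Part II, arXiv:1004.3609.
* [Bh] B. Bhatt, *Cohen–Macaulayness of absolute integral closures*, arXiv:2008.08070.
* [BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Formal and rigid geometry IV. The reduced fibre theorem*, Invent. Math. 119 (1995), 361–398.
* [Bo] N. Bourbaki, *Algèbre commutative*.
* [Br] M. Broshi, *G-torsors over a Dedekind scheme*, J. Pure Appl. Algebra 217 (2013), 11–19.
* [DG] M. Demazure, P. Gabriel, *Groupes algébriques*, Masson, 1970.
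* [DH] N. D. Duong, P. H. Hai, *Tannakian duality over Dedekind rings and applications*, Math. Z. 288 (2018), 1103–1142.
* [DW] C. Deninger, A. Werner, *Vector bundles on p-adic curves and parallel transport*, Ann. Sci. École Norm. Sup. 38 (2005), 553–597.
* [EGA] A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS, 1964–1967.
* [HdS] P. H. Hai, J. P. dos Santos, *Finite torsors on projective schemes defined over a discrete valuation ring*, Algebraic Geometry 10 (2023), 1–40; arXiv:1904.10659.
* [HdS2] P. H. Hai, J. P. dos Santos, *On the structure of affine flat group schemes over discrete valuation rings, II*, Int. Math. Res. Not. (2021).
* [Me] S. Mehidi, *Extending torsors under quasi-finite flat group schemes*, Nagoya Math. J. 257 (2025), 45–54.
* [MS] V. B. Mehta, S. Subramanian, *The fundamental group scheme of a smooth projective variety over a ring of Witt vectors*, J. Ramanujan Math. Soc. 28A (2013), 341–351.
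* [No] M. V. Nori, *The fundamental group-scheme*, Proc. Indian Acad. Sci. Math. Sci. 91 (1982), 73–122.
* [Sa] N. Saavedra Rivano, *Catégories tannakiennes*, Lecture Notes in Math. 265, Springer, 1972.
* [TZ] F. Tonini, L. Zhang, *Essentially finite vector bundles on normal pseudo-proper algebraic stacks*, arXiv preprint, 2017.
* [Wa] W. C. Waterhouse, *Introduction to affine group schemes*, Graduate Texts in Math. 66, Springer, 1979.
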